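\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\vol}{\mathrm{vol}}

\title{A short proof of the $(3/2+\eps)$-approximation\\
for single resource constraint scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In single resource constraint scheduling, jobs run on $m$ identical machines and
compete for a renewable resource of capacity $R$, and the makespan is to be
minimized. Jansen and Rau gave a $(3/2+\eps)$-approximation, which is best
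possible up to the $\eps$ unless $\mathrm{P}=\mathrm{NP}$. We give a short,
self-contained proof of their theorem, including its running time bound. The
instance is reduced to one with integer processing times and constant optimum.
That instance is handled by a shifting argument with two cases and an assignment
linear program. No configuration linear program is needed.
\end{abstract}

\section{Introduction}

An instance $I$ of single resource constraint scheduling consists of $m$
identical machines, a renewable resource of capacity $R\in\mathbb{N}$, and a set
$\jobs$ of $n$ jobs. Job $j$ has a rational processing time $p(j)>0$ and an
integer resource requirement $0\le r(j)\le R$, which we call its \emph{width}.
A schedule gives each job a start time $\sigma(j)\ge 0$. The job then runs during
$[\sigma(j),C(j))$, where $C(j):=\sigma(j)+p(j)$ is its completion time. The
schedule is \emph{feasible} if at any time at most $m$ jobs run and their total
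width is at most $R$. We look for a feasible schedule of minimum makespan
$\max_j C(j)$ and denote this minimum by $\OPT$. For a set $\jobs'$ of jobs,
$p(\jobs')$, $r(\jobs')$ and $\area(\jobs')$ are the sums of $p(j)$, $r(j)$ and
$p(j)r(j)$ over $\jobs'$, and $\pmax(\jobs')$ is the largest processing time.

The problem models, for example, processors that share a memory. It contains bin
packing, so no polynomial algorithm has a ratio below $3/2$ unless
$\mathrm{P}=\mathrm{NP}$. Jansen and Rau showed that this bound can be approached.
The purpose of this paper is a simpler proof of their result.

\begin{theorem}[Jansen and Rau~\cite{JR21}]\label{thm:main}
For every $\eps>0$, single resource constraint scheduling has a
$(3/2+\eps)$-approximation algorithm with running time
$\Oh(n\log(1/\eps))+\Oh(n)\,(m\log(R)/\eps)^{\Oh_\eps(1)}$.
\end{theorem}

Here $\Oh_\eps(1)$ is a quantity bounded in terms of $\eps$ alone, $\log R$ stands
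for $\max\{1,\log_2R\}$, and arithmetic on processing times has unit cost. Our
algorithm takes $\Oh(n(m+\log R+1/\eps))+(m\log(R)/\eps)^{\Oh_\eps(1)}$
operations, which is within the stated bound. The only result we use without
proof is that one can test in polynomial time whether a rational polytope given
by inequalities is empty and, if it is not, compute a vertex~\cite{Sch86}.

\paragraph*{Methodology and Organization of this Paper}

In Section~\ref{sec:reduction}, we round the long jobs and glue the short ones
into jobs of length one. The result is an instance with integer processing times
and optimum $\Oh_\eps(1)$. From then on the algorithm treats long and short jobs
alike. This replaces the machinery for short jobs in~\cite{JR21}: a configuration
linear program, its solution by max-min resource sharing, and the rounding of
windows. What remains of it is an averaging argument that is needed only in the
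analysis and is given in Section~\ref{sec:proof}.

In Section~\ref{sec:approx}, we approximate the new instance and prove
Theorem~\ref{thm:main}. The plan is that of~\cite{JR21}. The widest jobs are
guessed, and a linear program places all but a few of the others. These few go
into a gap, which is opened by lengthening an optimal schedule by one half. The
obstacle is the \emph{huge} jobs, which are longer than the gap. Two changes
shorten this part.
\begin{itemize}
\item We open the gap between the first and the last time at which many huge jobs
complete \emph{simultaneously}, or else on top of the schedule. With this choice
two cases suffice, where~\cite{JR21} has seven.
\item We reserve the gap in the linear program, and we let the program place huge
jobs too, provided that they complete within the gap. The part of such a job that
sticks out of the gap is paid for in every fractional solution. So a single rule
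rounds all fractional jobs: let them complete at the end of the gap. The
algorithm guesses no machine or resource profile and never carries out the
shifting argument.
\end{itemize}

\paragraph*{Related Work}

Garey and Graham~\cite{GG75} proved that list scheduling has ratio $3-3/m$ for
this problem. Niemeier and Wiese~\cite{NW15} reached $2+\eps$, and Jansen, Maack
and Rau~\cite{JMR19} gave an asymptotic fully polynomial approximation scheme.
Naruszko, Przybylski and Rz\k{a}dca~\cite{NPR21} obtained ratio $17/6$ in time
$\Oh(n\log n)$. We know of no proof of Theorem~\ref{thm:main} other than the one
in~\cite{JR21}.

For $m\ge n$ the problem is parallel task scheduling. For this case,
Jansen~\cite{Jan12} obtained ratio $3/2+\eps$ by opening a gap for the fractional
jobs, and Edler, Jansen, Ohnesorge and Pirotton~\cite{EJOP26} recently gave a fast
algorithm with makespan at most $\frac43\OPT+\pmax$.

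Besides the overall plan, we take three ideas from~\cite{JR21}: aligning huge jobs
at a common completion time, working with two times $\tau$ and $\rho$, and moving
only the jobs that start between them when the gap goes on top. The other
ingredients are standard. Lemma~\ref{lem:list} is the list scheduling bound
of~\cite{NW15}, and Lemma~\ref{lem:vertex} is the counting argument
of~\cite{LST90}. Removing medium jobs by the pigeonhole principle (as
in~\cite{JR21}) and gluing short jobs (as in~\cite{AAWY98}) are common in
approximation schemes. Linear grouping is due to Fernandez de la Vega and
Lueker~\cite{VL81}, and we use it in the stacked form of Kenyon and
R\'emila~\cite{KR00}. Placing thin items fractionally next to a pattern of thick
ones goes back to~\cite{EL10,JMR19}.

\section{Reduction to a Grid Instance}\label{sec:reduction}

We assume that $k:=1/\eps$ is an integer with $k\ge4$, and we prove the ratio
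$3/2+27\eps$. Theorem~\ref{thm:main} follows by rescaling $\eps$. The reduction
uses the constants
\[
Q:=(4k^2+1)^k,\qquad q:=kQ,\qquad \lambda:=k^2q .
\]

\subsection{Simplifying the Input Instance}\label{sec:simplify}

For a set $\jobs'$ of jobs, let $\vol(\jobs'):=p(\jobs')/m+2\,\area(\jobs')/R$.

\begin{lemma}\label{lem:list}
Any set $\jobs'\subseteq\jobs$ can be scheduled with makespan at most
$\vol(\jobs')+\pmax(\jobs')$ in $\Oh(n(m+\log R))$ operations.
\end{lemma}

\begin{proof}
Radix sort the jobs by non-increasing width. Start each job at the earliest time,
not before the start of its predecessor, at which it fits. This takes $\Oh(m)$
operations per job. Consider a time $t$ before the last start, and let $j$ be the
first job that starts after $t$. Then $j$ does not fit at $t$. So either all
machines are busy, or the width $u$ in use satisfies $u+r(j)>R$. In the second
case some job is running, and it is at least as wide as $j$, so $u\ge r(j)$ and
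hence $u>R/2$. Times of these two kinds have total length at most $\vol(\jobs')$.
\end{proof}

Let $T:=\max\{\pmax(\jobs),\,p(\jobs)/m,\,\area(\jobs)/R\}$. Then
$\vol(\jobs)\le3T$, and Lemma~\ref{lem:list} gives $T\le\OPT\le4T$. The $k$ sets
\[
\{j\in\jobs:\ \eps T/\lambda^{\ell}<p(j)<\eps T/\lambda^{\ell-1}\},
\qquad \ell=1,\dots,k,
\]
are disjoint, so one of them has volume at most $3\eps T$. We fix such an $\ell$
and scale all processing times so that $T=\lambda^\ell$. The chosen set now
consists of the jobs with $\eps<p(j)<kq$, which we call \emph{medium}. Jobs with
$p(j)\le\eps$ are \emph{small}, and jobs with $p(j)\ge kq$ are \emph{large}. Since
$kq=\eps\lambda\le\eps T$, Lemma~\ref{lem:list} schedules the medium jobs with
makespan at most $4\eps T$. We also note that
\begin{equation}\label{eq:scale}
1\le q\le\eps^2T\le\tfrac{\eps}{4}\,\OPT
\qquad\text{and}\qquad \OPT\le4\lambda^k .
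\end{equation}

\subsection{Replacing Large and Small Jobs}\label{sec:grid}

A \emph{grid instance} is an instance with integer processing times. For grid
instances we consider only schedules with integer start times, also when we speak
of the optimum. The interval $[t,t+1)$, for an integer $t$, is called
\emph{layer}~$t$.

We define a grid instance $I'$ with the same $m$ and $R$. It contains each large
job $j$, with processing time $\lceil p(j)\rceil$. The small jobs are sorted by
non-increasing width and laid out consecutively on a line $[0,P)$, where job $j$
occupies a half-open interval of length $p(j)$. Let $w(x)$ be the width of the job
at position $x$, so $w$ is non-increasing. Let $D:=\eps T$, which is an integer.
For each integer $i\in[0,P)$, the instance $I'$ contains a \emph{unit job} $b_i$
with
\[
p(b_i):=1,\qquad r(b_i):=w\bigl(D\lfloor i/D\rfloor\bigr).
\]
Thus the unit jobs form consecutive \emph{groups} of $D$ jobs of equal width (the
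last group may be smaller). We write $\OPT'$ for the optimum of $I'$.

\begin{lemma}\label{lem:back}
A feasible schedule of $I'$ with makespan $H$ yields a feasible schedule of $I$
with makespan at most $(1+\eps)H+4\eps T$.
\end{lemma}

\begin{proof}
Stretch the schedule, including all jobs, by the factor $1+\eps$. Each large job
fits into its own place. The small jobs whose intervals on the line begin in
$[i,i+1)$ have total length at most $1+\eps$, and each has width at most
$w(i)\le r(b_i)$. Run them one after another in the place of $b_i$. Finally,
append the schedule of the medium jobs.
\end{proof}

Conversely, passing to $I'$ costs little. The proof is in
Section~\ref{sec:proof}.

\begin{lemma}\label{lem:forth}
$\OPT'\le(1+10\eps)\,\OPT$. In particular, $\OPT'\le14\lambda^k=\Oh_\eps(1)$.
\end{lemma}

\subsection{Rounding Fractional Assignments}

We use the following fact twice, once in the algorithm and once in the proof of
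Lemma~\ref{lem:forth}.

\begin{lemma}\label{lem:vertex}
Consider variables $x_{j,s}\ge0$, where $j$ ranges over a set of jobs and $s$ over
a finite set $S_j$. Impose $\sum_{s\in S_j}x_{j,s}=1$ for each $j$, and $d$
further linear inequalities. Call $j$ \emph{split} if more than one $x_{j,s}$ is
positive. Then every vertex of this polytope has at most $d$ split jobs.
\end{lemma}

\begin{proof}
With $\nu$ jobs, a vertex has at most $\nu+d$ positive variables. Every job
accounts for at least one of them, and every split job for at least two.
\end{proof}

\section{A $(3/2+\eps)$-Approximation}\label{sec:approx}

In this section we schedule the grid instance $I'$. For an integer $h\ge1$, we
want to find a schedule of makespan at most $3h$ whenever $\OPT'\le2h$. Let
$K:=6h$. A job is \emph{huge} if $p(j)>h$. A set of jobs is \emph{light} if it has
at most $m-K$ members and total width at most $R/2$.

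\subsection{Creating a Gap}

\begin{lemma}\label{lem:gap}
Let $\OPT'\le2h$ and $m\ge K$. Then there are a feasible schedule of $I'$ with
makespan at most $3h$, an integer $g\in[h,2h]$, and a set $E$ of at most $Kh$ huge
jobs with the following properties.
\begin{enumerate}[label=(\roman*)]
\item In each layer of the \emph{gap} $[g,g+h)$, the running jobs form a light
set.
\item The huge jobs outside $E$ either all complete in $[g,g+h]$ or all complete
at the same time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a feasible schedule of makespan at most $2h$. Throughout the
proof, $\sigma(j)$ and $C(j)$ refer to this schedule. Every huge job starts before
$h$ and completes after $h$. Call a time \emph{popular} if at least $K$ huge jobs
complete at it, and let $E$ be the set of huge jobs whose completion time is not
popular. Then $|E|\le Kh$. If no time is popular, we keep $\sigma$ and take
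$g=2h$.

Otherwise, let $\tau$ be the first and $\rho$ the last popular time, so that
$h<\tau\le\rho\le2h$. Call a job \emph{early} if $\sigma(j)<\tau$. All huge jobs
are early. For $t\ge\tau$, let $X_t$ be the set of early jobs with $C(j)>t$. These
jobs run in layer $\tau-1$ next to the $K$ or more huge jobs that complete at
$\tau$. Hence
\begin{equation}\label{eq:X}
|X_t|\le m-K .
\end{equation}
Let $a$ be the smallest integer in $[\tau,\rho]$ with $r(X_a)\le R/2$, and let
$a:=\rho$ if there is none. Define $Y:=\{j:\tau\le\sigma(j)<a\}$.

\begin{claim}
The jobs of $Y$ that run in any one layer of $\sigma$ form a light set.
\end{claim}

Indeed, if some jobs of $Y$ run in layer $t$, then they all run in layer
$t':=\min\{t,a-1\}$, and $\tau\le t'<a$. Layer $t'$ also contains the set
$X_{t'}$. This set is disjoint from $Y$, has width more than $R/2$ by the choice
of $a$, and includes the $K$ or more huge jobs that complete at $\rho>t'$. This
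proves the claim.

Now remove $Y$ from $\sigma$, and delay each huge job with $\tau\le C(j)<a$ so
that it completes at $a$. The resulting partial schedule $\sigma'$ is feasible.
To see this, note that no layer outside $[\tau,a)$ gains a job. A layer in
$[\tau,a)$ contains only jobs with $\sigma(j)<\tau\le C(j)$, and these ran
together in layer $\tau-1$ of $\sigma$. The makespan of $\sigma'$ is at most $2h$,
and in $\sigma'$ all huge jobs outside $E$ complete in $[a,\rho]$. It remains to
put $Y$ back.

\medskip\noindent\emph{Case 1: $r(X_a)>R/2$.}
Then $a=\rho$, so all huge jobs outside $E$ complete at $\rho$ in $\sigma'$. Add
each $j\in Y$ to $\sigma'$ with start time $\sigma(j)+h$. These jobs run within
$[2h,3h)$, where nothing else runs. By the claim, the schedule is feasible and
(i) holds with $g=2h$.

\medskip\noindent\emph{Case 2: $r(X_a)\le R/2$.}
Schedule the early jobs as in $\sigma'$, and start every other job $j$ at
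$\sigma(j)+h$. Each of the two parts is feasible. The first ends by $2h$ and the
second begins no earlier than $\tau+h>2h$, so the whole schedule is feasible. Take
$g=a$. A layer in $[a,\tau+h)$ contains only jobs of $X_a$, which is light
by~\eqref{eq:X} and the case assumption. A layer in $[\tau+h,a+h)$ contains only
jobs of $Y$, and these form a light set by the claim. This gives (i). Property
(ii) holds because $[a,\rho]\subseteq[g,g+h]$.
\end{proof}

\subsection{Scheduling the Grid Instance}

\begin{lemma}\label{lem:grid}
A feasible schedule of $I'$ with makespan at most $3\lceil\OPT'/2\rceil$ can be
computed in $(2m\,\OPT')^{\Oh(\OPT'^2)}(\log R)^{\Oh(1)}$ operations.
\end{lemma}

\begin{proof}
We describe a procedure that, given $h$, either fails or returns a feasible
schedule of makespan at most $3h$, and that does not fail if $\OPT'\le2h$. We run
it for $h=1,2,\dots$ until it succeeds.

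If $m<K$, the procedure tries all assignments of start times in
$\{0,\dots,2h-1\}$ and looks for a feasible one of makespan at most $2h$. Now let
$m\ge K$. Call a job \emph{wide} if $r(j)>R/(2K)$. The procedure tries every guess
consisting of
\begin{itemize}
\item an integer $g\in[h,2h]$;
\item a set $F$ of at most $30h^2$ jobs that includes all wide jobs, with an
integer start time in $[0,3h-p(j)]$ for each $j\in F$;
\item optionally, a common integer completion time, at most $3h$, for all huge
jobs outside $F$, such that none of them starts before $0$.
\end{itemize}
A job is \emph{fixed} if the guess determines its start time, and \emph{free}
otherwise. For a free job $j$, let $S_j$ be the set of integers
$s\in[0,3h-p(j)]$, with the additional restriction $g\le s+p(j)\le g+h$ if $j$ is
huge. Give the layers in the gap $[g,g+h)$ the capacities $(m-K,R/2)$ and all
other layers the capacities $(m,R)$. Let $(m_t,R_t)$ be what remains in layer $t$
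after subtracting the fixed jobs. Consider the following system in variables
$x_{j,s}\ge0$, for free jobs $j$ and $s\in S_j$:
\begin{align*}
\sum_{s\in S_j}x_{j,s}&=1 &&\text{for each free job } j,\\
\sum_{(j,s):\ s\le t<s+p(j)}x_{j,s}&\le m_t &&\text{for } t=0,\dots,3h-1,\\
\sum_{(j,s):\ s\le t<s+p(j)}r(j)\,x_{j,s}&\le R_t &&\text{for } t=0,\dots,3h-1.
\end{align*}
If it has a solution, compute a vertex $x$. By Lemma~\ref{lem:vertex}, at most
$6h=K$ jobs are split. Start every split job $j$ at $g+h-p(j)$, start every other
free job at the time $s$ with $x_{j,s}=1$, and return this schedule.

\medskip\noindent\emph{The returned schedule is feasible.}
A split job starts at a non-negative time: if it is huge, this follows from
$S_j\ne\emptyset$, and otherwise from $p(j)\le h$. It completes at $g+h\le3h$.
Free jobs are not wide, so the split jobs need at most $K$ machines and total
width at most $R/2$. This much was withheld in every layer of the gap. Now suppose
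that a split job $j$ runs in a layer $t$ outside the gap. Then $g+h-p(j)\le t<g$,
so $j$ is huge, and every $s\in S_j$ satisfies
\[
s\le g+h-p(j)\le t<g\le s+p(j).
\]
Hence $x$ already counts all of $j$ in layer $t$, and rounding does not increase
the load of this layer.

\medskip\noindent\emph{Some guess succeeds if $\OPT'\le2h$.}
The total area is at most $2hR$, so there are at most $4hK=24h^2$ wide jobs. Take
the schedule, the time $g$ and the set $E$ from Lemma~\ref{lem:gap}. Let $F$
consist of the wide jobs and the at most $6h^2$ jobs of $E$, with their start
times in that schedule. If the huge jobs outside $E$ all complete at the same
time, add this time to the guess. By (i) and (ii), the start times of the free
jobs give an integral solution of the system.

\medskip\noindent\emph{Running time.}
We stop at some $h\le\lceil\OPT'/2\rceil$, and $I'$ has $n'\le m\,\OPT'$ jobs. If
$m<K$, then $n'=\Oh(\OPT'^2)$ and we test $(2h)^{n'}$ assignments. Otherwise there
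are $(3h(n'+1))^{\Oh(h^2)}$ guesses, and each system has size polynomial in $m$,
$\OPT'$ and $\log R$.
\end{proof}

\subsection{Summary of the Algorithm}

\begin{description}[font=\normalfont\itshape]
\item[Step 1: Simplification.] Compute $T$ and $\ell$, scale the instance, and
build the grid instance $I'$ as in Sections~\ref{sec:simplify}
and~\ref{sec:grid}.
\item[Step 2: Scheduling.] Schedule $I'$ using Lemma~\ref{lem:grid}.
\item[Step 3: Conversion.] Turn this schedule into a schedule of $I$ using
Lemma~\ref{lem:back}.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:forth} and~\eqref{eq:scale}, we have
$\OPT'+1\le(1+11\eps)\OPT$. So the makespan is at most
\[
(1+\eps)\cdot\tfrac32(\OPT'+1)+4\eps T
\le\Bigl(\tfrac32(1+\eps)(1+11\eps)+4\eps\Bigr)\OPT
\le\Bigl(\tfrac32+27\eps\Bigr)\OPT .
\]
With radix sort for the widths, Steps 1 and 3 take
$\Oh(n(m+\log R+1/\eps))+\Oh_\eps(1)$ operations. Since $\OPT'=\Oh_\eps(1)$,
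Step~2 takes $(m\log(R)/\eps)^{\Oh_\eps(1)}$ operations.
\end{proof}

\section{Proof of Lemma~\ref{lem:forth} -- a Schedule for the Grid Instance}
\label{sec:proof}

Take an optimal schedule $\sigma$ of $I$ and delete the medium jobs. We turn it
into a schedule of $I'$. The first group of unit jobs is set aside until the end,
and until then ``unit job'' means a job $b_i$ with $i\ge D$.

\paragraph*{Slicing the Unit Jobs}
If a small job $j$ occupies $[x_j,x_j+p(j))$ on the line, we say that a position
$x$ of this interval is processed at time $\sigma(j)+x-x_j$. Hand over to $b_i$
the machine time in which the positions $x\in[i-D,\,i-D+1)$ are processed. These
intervals are disjoint subsets of $[0,P)$. Each such position satisfies
$x<D\lfloor i/D\rfloor$, and therefore $w(x)\ge r(b_i)$. We obtain a \emph{sliced
schedule}, in which each unit job is cut into finitely many pieces of total
length~$1$. Each piece uses one machine and the width of its job, and pieces of
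the same job may overlap in time. The pieces and the large jobs together never
exceed $m$ machines or width $R$.

Call a unit job \emph{thick} if its width exceeds $\eps R$ or if $m<k$, and
\emph{thin} otherwise. Any $k$ thin jobs fit into one layer. At most $k$ thick
pieces run at any time, so there are at most $k\,\OPT\le4kT=4k^2D$ thick jobs.
They are the first unit jobs $b_D,b_{D+1},\dots$, so they lie in at most $4k^2$
groups and have at most $4k^2$ distinct widths. The \emph{pattern} of a time $t$
is the multiset of widths of the thick pieces that run at $t$. There are at most
$(4k^2+1)^k=Q$ patterns.

\paragraph*{Stretching the Blocks}
Cut the time axis into $\lceil\OPT/q\rceil$ \emph{blocks} of length $q$. In the
new schedule, each block becomes a stretch of $q':=q+4Q=(1+4\eps)q$ consecutive
layers. The total number of layers is
\[
N:=\lceil\OPT/q\rceil\,q'\le(1+4\eps)(\OPT+q).
\]
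Within a block, the times with the same pattern form a \emph{class}. A class $A$
of total length $|A|>0$ receives $\lceil|A|\rceil$ layers of its block for itself.
This is possible because these numbers add up to at most $q+Q$ in each block.

\paragraph*{Placing the Jobs}
A large job $j$ runs throughout at least $p(j)/q-2\ge(1-2\eps)p(j)/q$ consecutive
blocks of $\sigma$. In the new schedule, these blocks comprise at least
$(1-2\eps)(1+4\eps)p(j)\ge p(j)$ layers, and hence at least $\lceil p(j)\rceil$.
We place $j$ inside them. So a large job appears only in blocks that it covered
completely in $\sigma$.

In every layer of a class $A$, we reserve one slot for each entry of the pattern
of $A$, with that entry's width. For each width $v$, let $\mu_v(A)$ be its
multiplicity in this pattern. The number of thick jobs of width $v$ equals the
total length of their pieces, which is $\sum_A|A|\,\mu_v(A)$. The number of slots
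of width $v$ is $\sum_A\lceil|A|\rceil\,\mu_v(A)$. Hence all thick jobs fit into
the slots.

Let $m_A\ge0$ and $R_A\ge0$ be the machines and the resource left over by the
pattern of $A$ and by the large jobs that cover the block of $A$ completely. This
much is still available in every layer of $A$. Let $y_{i,A}$ be the total length
for which pieces of the thin job $b_i$ run during $A$, so that
$\sum_Ay_{i,A}=1$. At each time in $A$, the thin pieces fit into $(m_A,R_A)$.
Integrating over $A$ gives
\[
\sum_i y_{i,A}\le|A|\,m_A
\qquad\text{and}\qquad
\sum_i r(b_i)\,y_{i,A}\le|A|\,R_A .
\]
Assign the fraction $y_{i,A}/\lceil|A|\rceil$ of $b_i$ to each layer of $A$. This
is a fractional assignment of the thin jobs to layers that obeys the two capacity
constraints of every layer. By Lemma~\ref{lem:vertex}, there is such an assignment
with at most $2N$ split jobs. We remove the split jobs and run them, $k$ at a
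time, in $\lceil2\eps N\rceil$ additional layers.

Finally, we run the jobs of the first group one after another in at most
$D=\eps T$ further layers. Using~\eqref{eq:scale} and $\eps\le1/4$, we conclude
that
\begin{align*}
\OPT'&\le(1+2\eps)N+1+\eps T\\
&\le\Bigl((1+2\eps)(1+4\eps)\bigl(1+\tfrac\eps4\bigr)+\tfrac\eps4+\eps\Bigr)\OPT
\le(1+10\eps)\,\OPT .
\end{align*}
The bound $\OPT'\le14\lambda^k$ follows from $\OPT\le4\lambda^k$. \qed

\section{Conclusion}

We have reproved the $(3/2+\eps)$-approximation of Jansen and Rau, within their
running time bound, from a reduction to integer processing times, a gap lemma with
two cases, and the rounding of an assignment linear program.

The exceptional set $E$ of Lemma~\ref{lem:gap} is the only part of the guess whose
number of possibilities depends on $m$. If guessing it could be avoided, the
exponent of the running time would no longer depend on $\eps$.

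\end{document}
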